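\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mir}{\operatorname{mir}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\re}{\operatorname{Re}}

\title{Integral Structure for Simple Singularities\\ from a Single Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Milanov and Zha that matches the Milnor lattice of an ADE singularity with a relative equivariant $K$-group of its Berglund--H\"ubsch dual. Both lattices are cyclic modules over the same group ring, so it suffices to compare one cycle with one Koszul complex.
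\end{abstract}

\section{Introduction}

Let $f$ be one of the ADE polynomials in three variables and let $f^T$ be the polynomial with the transposed matrix of exponents \cite{BH}. By \cite{FJR,FGM,GM}, the Fan--Jarvis--Ruan--Witten theory of $f^T$ is governed by a Kac--Wakimoto hierarchy. To match the variables of the two theories, one has to know how the root lattice sits in the Milnor ring of $f$. Milanov and Zha \cite{MZ} found this embedding. They showed that the same lattice is obtained from a relative $K$-group of $f^T$ by a $\Gamma$-modified Chern character.

Their proof goes through the five types. For each type it constructs a list of cycles, evaluates their periods and intersection numbers, and uses the root system to show that the cycles span the Milnor lattice. Bases of the $K$-groups are found by further arguments, and the mirror map is read off from the two lists.

Our proof uses symmetry instead. The diagonal symmetries of $f$ act on the Milnor lattice, and the same group acts on the $K$-group by tensoring with line bundles. Both modules are cyclic, so only the generators have to be compared. The problem is multiplicative under sums in separate variables, which leaves the two polynomials $x_1^a$ and $x_1^ax_2+x_2^b$. The Milnor fiber of the first is a finite set. That of the second retracts onto a graph with one orbit of edges, and this graph computes both the homology and the $K$-theory. We need no root systems, intersection forms, Thom isomorphism or equivariant K\"unneth theorem, and the exponents may be arbitrary.

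\subsection{Fermat and chain singularities}

Let $a_1,\dots,a_n\geq 2$ and let $f$ be one of the polynomials
\begin{equation}\label{family}
\begin{aligned}
&x_1^{a_1}+\dots+x_n^{a_n} &&\text{(Fermat case)},\\
&x_1^{a_1}x_2+x_2^{a_2}+\dots+x_n^{a_n} &&\text{(chain case)}.
\end{aligned}
\end{equation}
The simple singularities are the following members of this family.
\begin{center}
\begin{tabular}{c|ccccc}
Type & $A_N$ & $D_N$ & $E_6$ & $E_7$ & $E_8$\\ \hline
Case & Fermat & chain & Fermat & chain & Fermat\\
$(a_1,a_2,a_3)$ & $(N+1,2,2)$ & $(2,N-1,2)$ & $(3,4,2)$ & $(3,3,2)$ & $(3,5,2)$
\end{tabular}
\end{center}
These are the polynomials of \cite{MZ}, except that for $E_7$ the indices $1$ and $2$ are interchanged. Apart from relabelling, this only changes the sign of the map $\Psi$ below.

Let $c_i$ be the weight of $x_i$ for which $f$ has degree $1$. We write $\lambda\cdot x=(\lambda^{c_1}x_1,\dots,\lambda^{c_n}x_n)$, so that $f(\lambda\cdot x)=\lambda f(x)$. Put $\omega=dx_1\wedge\dots\wedge dx_n$. The Milnor ring $H_f=\C[x]/(f_{x_1},\dots,f_{x_n})$ carries the residue pairing
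\[
(\phi,\psi)=\operatorname{Res}_{x=0}\frac{\phi\psi\,\omega}{f_{x_1}\cdots f_{x_n}},
\]
for which $\theta=\sum_i\big(\tfrac12-c_i\big)-\deg$ is skew-adjoint. Let $V=f^{-1}(1)$ and let
\[
\Lambda_f=\widetilde H_{n-1}(V;\Z)=H_n(\C^n,V;\Z)
\]
be the Milnor lattice. Its rank is $N=\dim H_f$ \cite{AGV}. For $\alpha\in\Lambda_f$ and $\lambda>0$, the period vector $I_\alpha(\lambda)\in H_f$ and the vector $\Psi(\alpha)\in H_f$ are defined by
\begin{equation}\label{psi}
(I_\alpha(\lambda),\phi)=\frac1{2\pi}\int_{\lambda\cdot\alpha}\phi\,\frac{\omega}{df},
\qquad
I_\alpha(\lambda)=\frac{\lambda^{\theta+n/2-1}}{\Gamma(\theta+n/2)}\,\Psi(\alpha).
\end{equation}
Here $df\wedge(\omega/df)=\omega$, and $\phi$ runs through the monomial basis of $H_f$ given in Section~\ref{sec:gen}. For simple singularities this is, up to scalars, the basis used in \cite{MZ}, and $\Psi$ is their period map.

\subsection{The Milnor lattice and relative K-theory}

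The $\Gamma$-integral structure was introduced in quantum cohomology by Iritani \cite{Ir}. The version in \cite{MZ}, which we now recall, builds on the work of Chiodo--Iritani--Ruan \cite{CIR} and Chiodo--Nagel \cite{CN}.

Write $f=\sum_i\prod_jx_j^{a_{ij}}$ and $A=(a_{ij})$, with the monomials ordered as in \eqref{family}. The dual polynomial $f^T=\sum_i\prod_jx_j^{a_{ji}}$ equals $f$ in the Fermat case, and equals $x_1^{a_1}+x_1x_2^{a_2}+x_3^{a_3}+\dots+x_n^{a_n}$ in the chain case. Its group $G^T$ of diagonal symmetries is generated by the elements $\overline\rho_i=\exp\big(2\pi\ii\,(\text{$i$-th row of }A^{-1})\big)$. Put $V^T=\{f^T=1\}$ and, for $\Bbbk=\Q$ or $\C$,
\[
K_f=K^0_{G^T}\big(\C^n,V^T\big),\qquad
H^*_{\rm orb}(\Bbbk)=\bigoplus_{g\in G^T}H^*\big(\Fix_g(\C^n)/G^T,\Fix_g\big(V^T\big)/G^T;\Bbbk\big).
\]
The summand indexed by $g$ is called the sector of $g$. It is also the $G^T$-invariant part of the cohomology of the pair of fixed loci. We use the homotopy invariant form of equivariant $K$-theory. Thus $K_f$ is Segal's group \cite{Se} of a finite $G^T$-CW model of the pair, as in \cite{MZ}.

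Let $g=\big(e^{2\pi\ii\nu_1},\dots,e^{2\pi\ii\nu_n}\big)$ with $0\leq\nu_j<1$. The restriction of $E\in K_f$ to the fixed locus of $g$ splits into classes $E_{g,\zeta}$ according to the eigenvalue $\zeta$ of $g$. The map $\ch_\Gamma\colon K_f\to H^*_{\rm orb}(\C)$ has components
\begin{equation}\label{chG}
\ch_\Gamma(E)_g=\frac1{2\pi}\prod_{j=1}^n\Gamma(1-\nu_j)\cdot(2\pi\ii)^{\deg_\C}\sum_\zeta\zeta^{-1}\ch(E_{g,\zeta}),
\end{equation}
where $\deg_\C$ is half of the cohomological degree. This is the map $\frac1{2\pi}\widehat\Gamma\cup(2\pi\ii)^{\deg_\C}\iota^*\widetilde{\ch}$ of \cite{MZ}. Indeed, the $\Gamma$-class is a scalar on each sector because $\Fix_g(\C^n)$ is contractible, and the involution $\iota^*$ replaces $\zeta$ by $\zeta^{-1}$.

\begin{Theorem}\label{main}
Let $f$ be as in \eqref{family}. There is a linear isomorphism $\mir\colon H_f\to H^*_{\rm orb}(\C)$ for which
\[
\mir^{-1}\circ\ch_\Gamma\colon\ K_f\longrightarrow\Psi(\Lambda_f)
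\]
is an isomorphism of Abelian groups. Moreover,
\begin{enumerate}
\item[{\rm(1)}] $\mir$ sends each monomial $x^m$ into the sector of $\overline\rho_1^{\,m_1+1}\cdots\overline\rho_n^{\,m_n+1}$;
\item[{\rm(2)}] $\mir$ maps $\Q[x]/(f_{x_1},\dots,f_{x_n})$ onto $H^*_{\rm orb}(\Q)$.
\end{enumerate}
\end{Theorem}

For simple singularities this is the main theorem of \cite{MZ}, together with the two properties stated after it. The lattice itself is written down in Proposition~\ref{periods}.

The closest later work is that of Otani and Takahashi \cite{OT}. They prove an analogue for chains of any length, compatible with the action of the cyclic symmetry group. In their theorem $K_f$ is replaced by the Grothendieck group of graded matrix factorizations, and $\ch_\Gamma$ is defined through the exceptional collection of \cite{AT}. Relations between matrix factorizations and relative topological $K$-theory, including their behavior under sums of singularities, are studied in \cite{Br,BD,Sh}. None of these results is used here.

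Several of our ingredients are known, although we prove what we need. Cyclicity of the Milnor lattice is due to Pham \cite{Ph} for Fermat polynomials and to Orlik and Randell \cite{OR} for chains. Lemma~\ref{join} is a form of the join theorem of Sebastiani--Thom \cite{ST} and Oka \cite{Ok}. The monomial basis and its assignment to sectors come from Krawitz \cite{Kr}, and the residue pairing in this basis appears in \cite{OT}. From \cite{MZ} we take the use of Koszul complexes and the idea of studying the dual chain curve through its quotient $\C^*$. Lemma~\ref{Ksum} extends their suspension isomorphism.

\section{Periods of the Milnor lattice}

\subsection{The generating vector}\label{sec:gen}

For $m\in\Z^n_{\geq0}$ put $s=s(m)=(m_1+1,\dots,m_n+1)A^{-1}$. Thus $s_j=(m_j+1)/a_j$, except that $s_2=(m_2+1-s_1)/a_2$ in the chain case.

Let $\M$ be the set of $m$ with $m_j\leq a_j-2$ for all $j$, except that in the chain case the condition on $(m_1,m_2)$ is
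\[
m_1\leq a_1-2,\quad m_2\leq a_2-1,\qquad\text{or}\qquad (m_1,m_2)=(a_1-1,0).
\]
We call $m\in\M$ \emph{broad} if the last alternative holds, and \emph{narrow} otherwise. For narrow $m$ all $s_j$ lie in $(0,1)$. For broad $m$ we have $(s_1,s_2)=(1,0)$, and the other $s_j$ lie in $(0,1)$. Hence the vectors $s(m)$, $m\in\M$, are distinct modulo $\Z^n$.

Let $J=\{1,\dots,n\}$ in the Fermat case and $J=\{1,\dots,n\}\setminus\{2\}$ in the chain case. Put $\gamma(z)=\Gamma(1-z)\big(e^{-2\pi\ii z}-1\big)$, with $\gamma(1)=2\pi\ii$ by continuity, and define
\begin{equation}\label{vk}
C_m=\prod_{j\in J}\gamma(s_j)\prod_{j\notin J}\Gamma(1-s_j),\qquad
v_k=\frac1{2\pi}\sum_{m\in\M}e^{-2\pi\ii\,s(m)\cdot k}\,C_m\,x^m,\quad k\in\Z^n.
\end{equation}

\begin{Proposition}\label{periods}
The monomials $x^m$, $m\in\M$, form a basis of $H_f$, and $\Psi(\Lambda_f)$ is the $\Z$-span of the vectors $v_k$.
\end{Proposition}

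The proof takes up the rest of this section. We start with two general observations.

First, put $|s|=\sum_js_j=\sum_i(m_i+1)c_i$. Then $\theta(x^m)=(n/2-|s|)x^m$, and the integral of $x^m\omega/df$ over $\lambda\cdot\alpha$ is proportional to $\lambda^{|s|-1}$. Since $\theta$ is skew-adjoint, \eqref{psi} says that for a basis monomial
\begin{equation}\label{osc}
2\pi\,(\Psi(\alpha),x^m)=\Gamma(|s|)\int_\alpha x^m\frac{\omega}{df}=\int_{\widehat\alpha}e^{-f}x^m\omega,
\end{equation}
where $\widehat\alpha=\bigcup_{\lambda\geq0}\lambda\cdot\alpha$ is the cone over $\alpha$.

Second, for a column $k\in\Z^n$, the diagonal transformation $\rho^k=\exp\big(2\pi\ii A^{-1}k\big)$ preserves $f$. Its push-forward on forms $\phi\,\omega$ is the operator $T_k(x^m)=e^{-2\pi\ii\,s(m)\cdot k}x^m$. This operator descends to $H_f$. It preserves the residue pairing, because the latter is independent of coordinates when viewed as a pairing of $n$-forms. Together with \eqref{osc} this gives
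\begin{equation}\label{sym}
\Psi\big(\rho^k\alpha\big)=T_k\Psi(\alpha),\qquad\text{and}\qquad
\big(x^m,x^{m'}\big)=0\ \text{ unless }\ s(m)+s(m')\in\Z^n.
\end{equation}
Since $v_k=T_kv_0$, the formula for $\Psi(\Lambda_f)$ follows once we have a cycle $\alpha$ with $\Psi(\alpha)=v_0$ whose translates $\rho^k\alpha$ span $\Lambda_f$.

\subsection{Thom--Sebastiani isomorphism in vanishing homology}

For a weighted homogeneous polynomial $h$ on $\C^n$, let $X_h$ be the pair $(\C^n,\{\re h>0\})$. The product of pairs is $(X,U)\times(Y,W)=(X\times Y,\,U\times Y\cup X\times W)$.

\begin{Lemma}\label{join}
The fiber $h^{-1}(1)$ is a deformation retract of $\{\re h>0\}$. If $h=h'(x')+h''(x'')$ is a sum in separate variables, then the inclusion $X_h\subset X_{h'}\times X_{h''}$ is a homotopy equivalence of pairs. Both statements hold equivariantly for the diagonal symmetries of $h$.
\end{Lemma}

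\begin{proof}
We rescale with the weights of $h$, and $r$ runs through $[0,1]$. The retraction is $x\mapsto h(x)^{-r}\cdot x$, with principal powers. For the second claim put $p'=\max(\re h',0)$ and $p''=\max(\re h'',0)$. The homotopy
\[
(x',x'')\mapsto\big((1-r+rp')\cdot x',\ (1-r+rp'')\cdot x''\big)
\]
starts at the identity and changes $\re h$ into $(1-r)\re h+r\big(p'^2+p''^2\big)$. It preserves both $\{\re h>0\}$ and $\{\re h'>0\}\cup\{\re h''>0\}$, and at $r=1$ it maps the second set into the first. Both formulas commute with diagonal symmetries.
\end{proof}

Suppose that $f=f'+f''$, where $f'(x_1,\dots,x_{n-1})$ is of the form \eqref{family} and $f''=x_n^{a_n}$. The homology of $X_{f''}$ is free and concentrated in degree $1$. By the lemma and the K\"unneth formula, $\Lambda_f=\Lambda_{f'}\otimes\Lambda_{f''}$. The class $\alpha'\otimes\alpha''$ is represented by the join
\[
\{(r\cdot x',(1-r)\cdot x'')\mid x'\in\alpha',\ x''\in\alpha'',\ 0\leq r\leq1\}\subset V.
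\]
Indeed, the cone over the join is $\widehat{\alpha'}\times\widehat{\alpha''}$, and its two truncations $\{f\leq1\}$ and $\{f'\leq1,\,f''\leq1\}$ differ by a chain in $\{\re f>0\}$.

We also have $H_f=H_{f'}\otimes H_{f''}$, with the product residue pairing. So \eqref{osc} and Fubini's theorem give
\[
2\pi\Psi(\alpha'\otimes\alpha'')=2\pi\Psi(\alpha')\otimes2\pi\Psi(\alpha'').
\]
The set $\M$ and the vectors $2\pi v_k$ factor in the same way. By induction on $n$, it remains to prove Proposition~\ref{periods} for $x_1^a$ and for $x_1^ax_2+x_2^b$.

\subsection{Fermat singularity in one variable}

Let $f=x_1^a$. Then $V$ is the set $\mu_a$ of $a$-th roots of unity, and the translates of $\alpha=\big[e^{2\pi\ii/a}\big]-[1]$ span $\Lambda_f$. By \eqref{osc},
\[
2\pi\,(\Psi(\alpha),x_1^m)=\Gamma(s)\big(e^{2\pi\ii s}-1\big)/a=\gamma(1-s)/a.
\]
The basis $x_1^m$, $0\leq m\leq a-2$, of $H_f$ has dual basis $ax_1^{a-2-m}$, and $s(a-2-m)=1-s(m)$. Hence $\Psi(\alpha)=v_0$.

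\subsection{Chain singularity in two variables}

Let $f=x_1^ax_2+x_2^b$. Its group $G$ of diagonal symmetries is cyclic of order $ab$, with generator $t=\rho^{(0,-1)}=\big(e^{2\pi\ii/(ab)},e^{-2\pi\ii/b}\big)$. Since $x_2\neq0$ on $V$, we have a map $w=x_2^b\colon V\to\C^*$. Put $P=w^{-1}(1)=\{0\}\times\mu_b$ and $\Theta=w^{-1}\big(S^1\big)$.

\begin{Lemma}\label{graph}
The map $w$ identifies $V/G$ with $\C^*$. The set $\Theta$ is a graph with vertex set $P$ whose open edges form one free $G$-orbit, and it is an equivariant strong deformation retract of $V$.
\end{Lemma}

\begin{proof}
On $V$ we have $x_1^a=(1-w)/x_2$. So $w$ is proper, its fibers are the $G$-orbits, and the action is free where $x_1\neq0$, that is, outside $P$. In particular $\Theta\setminus P\cong G\times\big(S^1\setminus\{1\}\big)$.

The radial retraction $w_r=w|w|^{-r}$, $0\leq r\leq1$, of $\C^*$ onto $S^1$ has the equivariant lift
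\[
(x_1,x_2)\mapsto\left(x_1\,|w|^{r/(ab)}\Big(\frac{1-w_r}{1-w}\Big)^{1/a},\ x_2\,|w|^{-r/b}\right)
\]
on $V\setminus P$. The fraction is never a negative real number, so its principal root is continuous. The equation $x_1^a=(1-w)/x_2$ shows that the lift extends continuously by the identity on $P$.
\end{proof}

The path
\[
\ell(\tau)=\Big(\big(1-e^{-\ii\tau}\big)^{1/a}e^{\ii\tau/(ab)},\ e^{-\ii\tau/b}\Big),\qquad\tau\in\mathbb R,
\]
with the principal root, lies in $\Theta$ and satisfies $\ell(\tau+2\pi)=t\,\ell(\tau)$. Its restriction $\varepsilon$ to $[0,2\pi]$ is an edge. With $\varepsilon$ and $\ell(0)$ as generators, the cellular chain complex of $\Theta$ is
\[
\Z[t]/\big(t^{ab}-1\big)\xrightarrow{\ t-1\ }\Z[t]/\big(t^b-1\big).
\]
Therefore $\Lambda_f$ has rank $N=ab-b+1$ and is spanned by the translates of
\[
\alpha=\big(1+t+\dots+t^{b-1}\big)\varepsilon=\ell|_{[0,2\pi b]}.
\]

In $H_f$ we have $x_1^{a-1}x_2=0$ and $x_1^a=-bx_2^{b-1}$, hence $x_2^b=0$. So the $N$ monomials $x^m$, $m\in\M$, span $H_f$ and form a basis. The Hessian of $f$ is
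\[
ab(a-1)(b-1)\,x_1^{a-2}x_2^{b-1}-a^2x_1^{2a-2}=Nab\,x_1^{a-2}x_2^{b-1}=-Na\,x_1^{2a-2}\quad\text{in }H_f,
\]
and the residue of the Hessian is always $N$ \cite[Chapter~5]{GH}. For narrow $m$ put $m^*=(a-2,b-1)-m$. This is again narrow, and $s(m^*)=(1,1)-s(m)$. By \eqref{sym}, the vector dual to $x^m$ is
\begin{equation}\label{dual}
ab\,x^{m^*}\quad\text{for narrow }m,\qquad -a\,x^m\quad\text{for broad }m.
\end{equation}

It remains to integrate. From $\omega/df=dx_2/\big(ax_1^{a-1}x_2\big)$ we get, along $\ell$,
\[
x^m\frac{\omega}{df}=\frac1{ab}(1-w)^{s_1-1}w^{s_2-1}\,dw,\qquad\arg w=-\tau.
\]
Let $m$ be narrow. Shrink the $j$-th turn of the unit circle, $1\leq j\leq b$, onto the segment from $1$ to $0$ and back. It contributes $\frac1{ab}\big(e^{-2\pi\ii js_2}-e^{-2\pi\ii(j-1)s_2}\big)$ times the beta integral $\Gamma(s_1)\Gamma(s_2)/\Gamma(|s|)$. The sum telescopes, and $bs_2\equiv-s_1$ modulo $\Z$. So \eqref{osc} gives
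\[
2\pi\,(\Psi(\alpha),x^m)=\frac1{ab}\big(e^{2\pi\ii s_1}-1\big)\Gamma(s_1)\Gamma(s_2)=\frac{C_{m^*}}{ab}.
\]
For broad $m$ the form is $dw/(abw)$, so $2\pi\,(\Psi(\alpha),x^m)=-2\pi\ii/a=-C_m/a$. By \eqref{dual} we conclude that $\Psi(\alpha)=v_0$. Proposition~\ref{periods} is proved.

\begin{Remark}
For $D_N$, with $h=2N-2$, formula \eqref{vk} reads
\[
v_{(0,k,0)}=2\sum_{q=1}^{N-1}e^{-2\pi\ii k(2q-1)/h}\,\Gamma\Big(1-\frac{2q-1}{h}\Big)x_2^{q-1}-2\ii\sqrt\pi\,x_1.
\]
This is the vector $\Psi(\alpha_k)$ of \cite[Section~2.4]{MZ}.
\end{Remark}

\section{K-theoretic description}

\subsection{The mirror map and the generating class}

We use only formal properties of equivariant $K$-theory \cite{Se}. These are homotopy invariance, excision, exact sequences, products, the equalities $K^0_G(G/H)=R(H)$ and $K^{-1}_G(G/H)=0$, where $R(H)$ is the representation ring, and the composition rule
\begin{equation}\label{comp}
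\big[E\xrightarrow{\psi\phi}E''\big]=\big[E\xrightarrow{\phi}E'\big]+\big[E'\xrightarrow{\psi}E''\big].
\end{equation}
The last rule comes from the rotation homotopy between $\phi\oplus\psi$ and $\psi\phi\oplus\mathrm{id}$. Our sign convention is that the relative class $[E\to E']$ restricts to the absolute class $E'-E$. The Bott class $\beta=\big[\underline\C\xrightarrow{z}\underline\C\big]$ generates $K^0(\C,\C^*)\cong\Z$, and $u=\ch\beta$ generates $H^2(\C,\C^*;\Z)$.

Put $g(m)=\exp(2\pi\ii\,s(m))=\overline\rho_1^{\,m_1+1}\cdots\overline\rho_n^{\,m_n+1}$. For $m\in\M$ we define a rational class $e_m$ in the sector of $g(m)$.
\begin{itemize}
\item If $m$ is narrow, the pair of fixed loci is $(\{0\},\varnothing)$, and we put $e_m=1$.
\item If $m$ is broad, the pair is $\big(\C^2,\{x_1^{a_1}+x_1x_2^{a_2}=1\}\big)$. The function $x_1$ maps it to $(\C,\C^*)$, and we put $e_m=x_1^*u$. This class is invariant because $G^T$ acts on $x_1$ by rotations.
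\end{itemize}
The mirror map is
\begin{equation}\label{mir}
\mir(x^m)=e_m,\qquad m\in\M.
\end{equation}

Let $L_j$ be the trivial line bundle on which $g\in G^T$ acts by $g_j$, and let $L^k=L_1^{k_1}\cdots L_n^{k_n}$. Consider the Koszul complex
\[
\kappa=\bigotimes_{j\in J}\kappa_j,\qquad \kappa_j=\big[\underline\C\xrightarrow{x_j}L_j\big].
\]
It is exact outside the subspace $\{x_j=0,\ j\in J\}$, on which $f^T$ vanishes. So $\kappa\in K_f$.

\begin{Proposition}\label{Kgroup}
\leavevmode
\begin{enumerate}
\item[{\rm(a)}] The classes $e_m$, $m\in\M$, form a basis of $H^*_{\rm orb}(\Q)$.
\item[{\rm(b)}] The group $K_f$ is free of rank $N$ and is spanned by the classes $L^k\kappa$, $k\in\Z^n$.
\end{enumerate}
\end{Proposition}

We prove this in the next two subsections, by the same induction as before.

\subsection{Fermat summands}

\begin{Lemma}\label{Ksum}
Let a finite group $G'$ act on a pair $X$, and let $L$ be the standard character of $\mu_a$. The exterior products with $L^k\big[\underline\C\xrightarrow{z}L\big]$, $0\leq k\leq a-2$, give an isomorphism
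\[
K^0_{G'}(X)^{\oplus(a-1)}\cong K^0_{G'\times\mu_a}\big(X\times(\C,\mu_a)\big).
\]
\end{Lemma}

\begin{proof}
Contracting $\C$ and splitting bundles into $\mu_a$-eigenbundles gives $K^*_{G'\times\mu_a}(X\times\C)=K^*_{G'}(X)\otimes R(\mu_a)$. The restriction to $K^*_{G'\times\mu_a}(X\times\mu_a)=K^*_{G'}(X)$ is the substitution $L=1$, which is onto in every degree. So the relative group is its kernel, $\bigoplus_{k=0}^{a-2}K^0_{G'}(X)\otimes L^k(L-1)$.
\end{proof}

For $f=x_1^a$, part (b) of the proposition is the lemma with $X$ a point. Part (a) holds because the pair $(\C/\mu_a,\mathrm{pt})$ of the sector $g=1$ is acyclic, and the other elements of $\mu_a$ are the $g(m)$.

Now let $f=f'+x_n^{a_n}$, and suppose that the proposition holds for $f'$. Lemma~\ref{join}, applied to $f^T=(f')^T+x_n^{a_n}$, allows us to replace $\big(\C^n,V^T\big)$ equivariantly by the product of the pair for $(f')^T$ with $(\C,\mu_{a_n})$. The group $G^T$ is the corresponding product. The identifications are restrictions along inclusions, so $\kappa$ and $e_m$ become the exterior products of the corresponding classes of the factors. Hence (a) follows from the K\"unneth formula in rational cohomology, sector by sector, and (b) follows from Lemma~\ref{Ksum}.

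\subsection{The relative K-group for the chain singularity}

It remains to treat $f^T=x_1^a+x_1x_2^b$. Write $G$ for $G^T$ in this subsection. Lemma~\ref{graph} applies to $f^T$, with the variables and the exponents interchanged. Now $w=x_1^a$ and $P=\mu_a\times\{0\}=G/H$, where $H=\{1\}\times\mu_b$ is the kernel of the character $L_1$. We regard $w$ as a $G$-invariant map of triples
\[
w\colon\ \big(\C^2,V^T,P\big)\longrightarrow(\C,\C^*,\{1\}).
\]

(a) Since $\C^2/G$ is contractible and $V^T/G=\C^*$, the sector of $g=1$ is one-dimensional, spanned by $w^*u=a\,x_1^*u$. If $g\in H\setminus\{1\}$, the pair of fixed loci is $(\C,\mu_a)$, and its quotient is acyclic. Each of the remaining $ab-b$ elements fixes only the origin. By counting, these are exactly the $g(m)$ with $m$ narrow. This proves (a).

(b) Consider the exact sequence of the triple,
\[
K^{-1}_G\big(\C^2,P\big)\to K^{-1}_G\big(V^T,P\big)\xrightarrow{\ \delta\ }K_f\to K^0_G\big(\C^2,P\big)\to K^0_G\big(V^T,P\big).
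\]
We have $R(G)=\Z[L_2]/\big(L_2^{ab}-1\big)$ and $L_1=L_2^{-b}$, so the restriction $R(G)\to R(H)$ is onto with kernel $(L_1-1)R(G)$. Hence $K^{-1}_G\big(\C^2,P\big)=0$, and $K^0_G\big(\C^2,P\big)=(L_1-1)R(G)$ is free of rank $ab-b$.

By Lemma~\ref{graph}, $V^T$ retracts onto a graph obtained from $P$ by attaching one free orbit of edges, lying over the single edge of $S^1$. By excision, $w^*\colon K^*(\C^*,\{1\})\to K^*_G\big(V^T,P\big)$ is an isomorphism. So $K^0_G\big(V^T,P\big)=0$ and $K^{-1}_G\big(V^T,P\big)\cong\Z$. The connecting map $K^{-1}(\C^*,\{1\})\to K^0(\C,\C^*)=\Z\beta$ is an isomorphism, so by naturality the image of $\delta$ is generated by $w^*\beta$. The sequence becomes
\[
0\to\Z\xrightarrow{\ w^*\beta\ }K_f\to(L_1-1)R(G)\to0.
\]
Thus $K_f$ is free of rank $ab-b+1=N$. The class $\kappa=\kappa_1$ maps to $L_1-1$, and by \eqref{comp}
\[
w^*\beta=\big[\underline\C\xrightarrow{x_1^a}\underline\C\big]=\big(1+L_1+\dots+L_1^{a-1}\big)\kappa.
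\]
Therefore $K_f=R(G)\kappa$. Proposition~\ref{Kgroup} is proved.

\subsection{Comparison of the integral structures}

Let $f$ be any polynomial of the form \eqref{family}. By Propositions~\ref{periods} and~\ref{Kgroup}(a), formula \eqref{mir} defines an isomorphism with property (2). An arbitrary monomial $x^m$ that is nonzero in $H_f$ is a joint eigenvector of the operators $T_k$. So it is a multiple of the basis monomial with the same value of $s$ modulo $\Z^n$. This gives property (1).

Let us evaluate \eqref{chG} on $\kappa$ in the sector of $g(m)$, $m\in\M$. All other sectors are zero. If $m$ is narrow, then $\nu_j=s_j$, and $\kappa$ restricts to $\prod_{j\in J}(L_j-1)$ at the origin. The component is
\[
\frac1{2\pi}\prod_{j=1}^n\Gamma(1-s_j)\prod_{j\in J}\big(e^{-2\pi\ii s_j}-1\big)\,e_m=\frac{C_m}{2\pi}\,e_m.
\]
If $m$ is broad, then $\nu_1=\nu_2=0$, and $\kappa$ restricts to $\kappa_1\prod_{j\geq3}(L_j-1)$ on the fixed plane. There $g(m)$ acts trivially on $\kappa_1$, and $\ch\kappa_1=x_1^*u=e_m$ has degree $2$. The component is
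\[
\frac1{2\pi}\cdot2\pi\ii\prod_{j\geq3}\gamma(s_j)\,e_m=\frac{C_m}{2\pi}\,e_m.
\]
Tensoring with $L^k$ multiplies the component by $e^{-2\pi\ii\,s(m)\cdot k}$. Therefore
\[
\ch_\Gamma\big(L^k\kappa\big)=\mir(v_k),\qquad k\in\Z^n.
\]
By Propositions~\ref{periods} and~\ref{Kgroup}(b), the map $\mir^{-1}\circ\ch_\Gamma$ sends $K_f$ onto $\Psi(\Lambda_f)$.

Finally, the constants $C_m$ are nonzero, and the characters $k\mapsto e^{-2\pi\ii\,s(m)\cdot k}$, $m\in\M$, are distinct. So the $v_k$ span $H_f$ over $\C$, and $\Psi(\Lambda_f)$ has rank at least $N$. Since $K_f\cong\Z^N$, the surjection is also injective. Theorem~\ref{main} follows. \qed

\end{document}
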